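\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact and Explicit Spectral Gaps\\ for the Stochastic Exchange Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Posta and T\'oth proved that the mean-field stochastic exchange model with rates
$(\eta_i+\eta_j)^\gamma$, $0\le\gamma\le1$, has a spectral gap $\Delta_{\gamma,N}$ that is bounded
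below uniformly in the number $N$ of particles. For $0<\gamma<1$ their constant is unspecified.
We find the exact gap for linear rates, $\Delta_{1,N}=2N/(N-1)$, and we prove the interpolation
inequality $\Delta_{\gamma,N}\ge\Delta_{0,N}^{1-\gamma}\Delta_{1,N}^{\gamma}$ for every $N$.
Their theorem therefore holds with the constant $2\cdot3^{\gamma-1}$. This is optimal for
$\gamma=0$ and $\gamma=1$, and within a factor $1.21$ of optimal in the physical case $\gamma=1/2$.
The exact gap holds for all Dirichlet measures. The interpolation inequality holds for all symmetric
log-concave Dirichlet measures, and in this class it is best possible for each $\gamma$ and $N$.
\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers: 60J25, 60J46, 82C40}}
\leftline{\footnotesize{\qquad Key Words: spectral gap, energy exchange, degenerate rates, Dirichlet distribution}}

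\section{Introduction}

\subsection{The stochastic exchange model}

Fix $N\ge2$, $E>0$, $\gamma\ge0$ and a shape parameter $\alpha>0$. The energies of $N$ particles with
mean energy $E$ form a point of the simplex
\[
\cS_{N,E}=\{(\eta_1,\dots,\eta_N)\in\R_+^N\ :\ \eta_1+\dots+\eta_N=NE\}\ .
\]
Let $\sigma_{N,E}$ be the probability measure on $\cS_{N,E}$ with density proportional to
$\prod_j\eta_j^{\alpha-1}$. In the stochastic exchange model, particles $i$ and $j$ collide at rate
$\frac{2}{N-1}(\eta_i+\eta_j)^\gamma$. Particle $i$ then receives a ${\rm Beta}(\alpha,\alpha)$
distributed fraction of $\eta_i+\eta_j$, and particle $j$ receives the rest. The generator is
\begin{equation}\label{gen}
L_{\gamma,N,E}f=-\frac{2}{N-1}\sum_{i<j}(\eta_i+\eta_j)^\gamma\,(f-\E_{ij}f)\ ,
\end{equation}
where $\E_{ij}$ is the conditional expectation under $\sigma_{N,E}$ given $\{\eta_k:k\ne i,j\}$.
For $\alpha=1$ this is the generator studied by Carlen, Posta and T\'oth \cite{CPT}, with the same
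normalization. It is bounded and self-adjoint on $L^2(\sigma_{N,E})$, and its spectral gap is
\[
\Delta_{\gamma,N,E}:=\inf\{-\langle f,L_{\gamma,N,E}f\rangle\ :\ \|f\|_2=1\ ,\ \langle f,1\rangle=0\}\ .
\]
As in \cite{CPT}, we write $\Delta_{\gamma,N}:=\Delta_{\gamma,N,1}$.

Our computations are simplest when the {\em total} energy is one. Put $\cS_N:=\cS_{N,1/N}$ and
$\sigma_N:=\sigma_{N,1/N}$. From now on $\E$, $\Var$ and $\|\cdot\|_2$ refer to $\sigma_N$. Define
\begin{equation}\label{Fdef}
\cF_{\gamma,N}(f,f):=\sum_{i<j}\E\big[(\eta_i+\eta_j)^\gamma(f-\E_{ij}f)^2\big]\ ,\qquad
g_{\gamma,N}:=\inf_{\Var f=1}\cF_{\gamma,N}(f,f)\ .
\end{equation}

\begin{lm}\label{scale}
We have ${\displaystyle \Delta_{\gamma,N,E}=\frac{2(NE)^\gamma}{N-1}\,g_{\gamma,N}}$ and $g_{\gamma,2}=1$.
\end{lm}

\begin{proof}
Multiplying all energies by $NE$ carries $\sigma_N$ to $\sigma_{N,E}$ and multiplies each rate by
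$(NE)^\gamma$. For $N=2$, $\cF_{\gamma,2}(f,f)=\Var f$.
\end{proof}

The following theorem is the main result of the paper.

\begin{thm}\label{MAIN}
Let $N\ge2$.

\smallskip\noindent{\rm(i)} For all $\alpha>0$,
\begin{equation}\label{main1}
\Delta_{1,N}=\frac{2N}{N-1}\ .
\end{equation}

\noindent{\rm(ii)} For all $\alpha\ge1$ and $0\le\gamma\le1$,
\begin{equation}\label{main2}
\Delta_{\gamma,N}\ \ge\ \Delta_{0,N}^{1-\gamma}\,\Delta_{1,N}^{\gamma}
\ =\ \frac{2N}{N-1}\left(\frac{\alpha+1/N}{2\alpha+1}\right)^{1-\gamma}\ .
\end{equation}
The ratio of the left side to the right side is at most
\begin{equation}\label{ratio}
\min\left\{\left(\frac{2\alpha+4}{2\alpha+1}\right)^{\gamma},\
\left(2+\frac1\alpha\right)^{1-\gamma}\right\}<1.53\ .
\end{equation}

\noindent{\rm(iii)} For all $\alpha>0$ and $\gamma\ge1$,
\begin{equation}\label{main3}
\Delta_{\gamma,N}\ge2\left(\frac{N}{N-1}\right)^\gamma\ .
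\end{equation}
For each fixed $\gamma$ and $N$, the inequalities \eqref{main2} and \eqref{main3} become equalities in
the limit $\alpha\to\infty$.
\end{thm}

The main theorem of \cite{CPT} says that for $\alpha=1$ and $0\le\gamma\le1$, the constant
$C(\gamma):=\inf_N\Delta_{\gamma,N}$ is positive. Theorem~\ref{MAIN} gives
\begin{equation}\label{Cgamma}
C(\gamma)\ge2\cdot3^{\gamma-1}\ ,\qquad\text{with equality for }\gamma=0\text{ and }\gamma=1\ .
\end{equation}
Together with the trial function of Remark~\ref{half}, it gives $1.154<C(1/2)<1.388$. We do not
determine the exact value of $C(\gamma)$ for $0<\gamma<1$, and we do not know whether \eqref{main2}
holds for $\alpha<1$.

Since Lemma~\ref{scale} settles the case $N=2$, we assume below that $N\ge3$.

\subsection{Physical context and previous results}

Gaspard and Gilbert \cite{GG08,GG09} arrived at energy exchange processes in their study of heat
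conduction by confined, rarely colliding hard particles. There $\gamma=1/2$, with $\alpha=1$ for discs
and $\alpha=3/2$ for spheres. Both values of $\alpha$ are covered by \eqref{main2}. Grigo, Khanin and
Sz\'asz \cite{GKS12} bounded the gap of such chains when the rates stay away from zero. Sasada
\cite{S15} reduced the problem with degenerate rates to the mean-field model \eqref{gen}.

For $\gamma=0$ the gap is known exactly from the work of Giroux and Ferland \cite{GF08} and Caputo
\cite{C08}: $g_{0,N}=(N\alpha+1)/(2\alpha+1)$. Rates that do not depend on the energies are now well
understood on arbitrary graphs. Kim, Quattropani and Sau \cite{KQS} compared the gap to that of a random
walk, and Caputo, Quattropani and Sau \cite{CQS} showed that it is attained by a polynomial of degree at
most two. Both papers use the fact that the generator preserves the polynomials of each degree, and this
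fails for $\gamma>0$.

For $\gamma\ge1$, Sasada proved a lower bound that is uniform in $N$. Her argument for $\gamma<1$ rested
on the assertion \cite[Lemma~2.2]{S15}, which in our notation reads $g_{1,3}>1$. As reported in
\cite{CPT}, the supporting computation is incorrect. Theorem~\ref{MAIN} shows that $g_{1,3}=1$ for every
$\alpha$, so that the strict inequality is false while the weak one is true.

The uniform bound for $0<\gamma<1$ was proved in \cite{CPT}, by the method that Carlen, Carvalho and Loss
\cite{CCL03,CCL14} developed for the Kac model. It is an induction on $N$ that loses a factor
$1-O(N^{-3/2})$ in each step, with constants that are not tracked. For $\gamma=1$, \cite{CPT} gives the
explicit bound $C(1)\ge4\prod_{k\ge2}(1-3/k^2)\approx0.27$. By \eqref{Cgamma} the true value is $2$.

We take from \cite{CCL03,CCL14,CPT} the induction, the correlation operator, and the idea of splitting off
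from a trial function a sum of functions of one variable. The additional tool is the Wright--Fisher
operator $\Lambda$. We write a trial function as $\Lambda U$, split $\Lambda$ into parts that act on
subsets of the particles, and apply the Cauchy--Schwarz inequality. This duality argument is in the spirit
of H\"ormander's $L^2$ method; see \cite{BC13}. Diffusions that commute with the collisions were used by
Villani \cite{V03} to bound entropy production in the Kac model with rates $1+v_i^2+v_j^2$. The operator
$\Lambda$ was used in \cite{BCLM} to prove Brascamp--Lieb inequalities for Dirichlet measures.

The duality also explains why interpolation is possible. H\"older's inequality bounds $\cF_{\gamma,N}$ from
{\em above} in terms of $\cF_{0,N}$ and $\cF_{1,N}$, which is of no use for \eqref{main2}. In the dual problem
the rates are replaced by their reciprocals, and an upper bound is what one needs.

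\section{The induction}

The following abbreviations are used throughout:
\[
A:=N\alpha\ ,\qquad\beta:=(N-1)\alpha\ ,\qquad b:=(N-2)\alpha\ ,\qquad\rho:=\frac{\alpha}{\beta+1}\ ,
\qquad S_k:=1-\eta_k\ .
\]
Note that $\sum_kS_k=N-1$.

\begin{defi}
Let $P_k$ be the conditional expectation given $\eta_k$, and define
\[
\cG_{\gamma,N}(f,f):=\sum_{k=1}^N\E\big[S_k^\gamma(f-P_kf)^2\big]\ ,\qquad
\Gamma_{\gamma,N}:=\inf_{\Var f=1}\cG_{\gamma,N}(f,f)\ .
\]
\end{defi}

Up to normalization, the next lemma is the inductive step of \cite{CCL14,CPT}.

\begin{lm}\label{IND}
For all $\alpha>0$ and $\gamma\ge0$,
${\displaystyle g_{\gamma,N}\ge\frac{\Gamma_{\gamma,N}}{N-2}\,g_{\gamma,N-1}}$.
\end{lm}

\begin{proof}
Given $\eta_k$, the vector $(\eta_j/S_k)_{j\ne k}$ has law $\sigma_{N-1}$. Hence the terms of \eqref{Fdef}
with $i,j\ne k$ add up to at least $g_{\gamma,N-1}\E[S_k^\gamma(f-P_kf)^2]$. Sum over $k$. Each pair is
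counted $N-2$ times.
\end{proof}

We need two lower bounds on $\Gamma_{\gamma,N}$. The first is proved in Section~\ref{LINEAR}.

\begin{thm}\label{STEP1}
For all $\alpha>0$ and $\gamma\ge1$,
${\displaystyle \Gamma_{\gamma,N}\ge(N-2)\left(\frac{N-2}{N-1}\right)^{\gamma-1}}$.
\end{thm}

The second takes most of the work. Its proof occupies Sections~\ref{CHAOS}, \ref{DECOMP} and \ref{SUMS}.

\begin{thm}\label{STEP2}
For all $\alpha\ge1$ and $0\le\gamma\le1$,
\begin{equation}\label{mudef}
\Gamma_{\gamma,N}\ge\mu:=(N-2)(1+\rho)^{1-\gamma}\ .
\end{equation}
\end{thm}

The upper bounds come from two trial functions, and are proved in Section~\ref{UPPER}.

\begin{lm}\label{UB}
Let $\alpha>0$. Then
\begin{align}
g_{\gamma,N}&\le(N-1)\int\eta_1^\gamma\dd\sigma_{N-1}&&\text{for }\gamma\ge0\ ,\label{ub1}\\
g_{\gamma,N}&\le\frac{N\alpha+1}{2\alpha+1}\left(\frac{2\alpha+4}{N\alpha+4}\right)^\gamma
&&\text{for }0\le\gamma\le1\ .\label{ub2}
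\end{align}
\end{lm}

Granting these three statements, we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Iterate Lemma~\ref{IND}, starting from $g_{\gamma,2}=1$. Since
$1+\rho=\frac{N\alpha+1}{(N-1)\alpha+1}$, the products given by Theorems~\ref{STEP1} and \ref{STEP2} both
telescope, and
\[
g_{\gamma,N}\ge(N-1)^{1-\gamma}\quad(\gamma\ge1)\ ,\qquad
g_{\gamma,N}\ge\left(\frac{N\alpha+1}{2\alpha+1}\right)^{1-\gamma}\quad(0\le\gamma\le1,\ \alpha\ge1)\ .
\]
At $\gamma=1$ the first bound agrees with \eqref{ub1}, and at $\gamma=0$ the second agrees with
\eqref{ub2}. By Lemma~\ref{scale} this proves \eqref{main1}, \eqref{main2} and \eqref{main3}.

The first term in \eqref{ratio} comes from \eqref{ub2}. The second comes from \eqref{ub1}, whose right side
is at most $(N-1)^{1-\gamma}$ for $\gamma\le1$ by Jensen's inequality. For $\alpha\ge1$ the minimum is at
most $\min\{2^\gamma,3^{1-\gamma}\}\le2^{\log3/\log6}<1.53$. As $\alpha\to\infty$, the first term in
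\eqref{ratio} tends to $1$, and the right side of \eqref{ub1} tends to $(N-1)^{1-\gamma}$. This proves the
last assertion.
\end{proof}

\section{Chaoticity bounds}\label{CHAOS}

Write $(x)_n=x(x+1)\cdots(x+n-1)$, and let $\nu_{\xi,\zeta}$ be the ${\rm Beta}(\xi,\zeta)$ distribution.
We recall three facts about its monic orthogonal polynomials $\pi_n$, the Jacobi polynomials
\cite[Chapter~IV]{Sz}. First, the operator
\begin{equation}\label{jac}
\psi\mapsto x(1-x)\psi''+(\xi-(\xi+\zeta)x)\psi'
\end{equation}
is symmetric in $L^2(\nu_{\xi,\zeta})$, with Dirichlet form $\int x(1-x)(\psi')^2\dd\nu_{\xi,\zeta}$, and
$\pi_n$ is an eigenfunction with eigenvalue $-n(n+\xi+\zeta-1)$. Second, by Rodrigues' formula, every
$\psi$ that is smooth on $[0,1]$ satisfies
\begin{equation}\label{rod}
\int\psi\,\pi_n\dd\nu_{\xi,\zeta}=\frac{1}{(\xi+\zeta+n-1)_n}\int x^n(1-x)^n\psi^{(n)}\dd\nu_{\xi,\zeta}\ .
\end{equation}
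Third,
\begin{equation}\label{norm}
\int\pi_n^2\dd\nu_{\xi,\zeta}=\frac{n!\,(\xi)_n(\zeta)_n}{(\xi+\zeta)_{2n}(\xi+\zeta+n-1)_n}\ .
\end{equation}

These polynomials diagonalize the correlation operator \cite{CCL03,GF08,CPT}.

\begin{lm}\label{CORR}
Let $\zeta\ge\xi$, and let $(x,y,1-x-y)$ be Dirichlet distributed with parameters $(\xi,\xi,\zeta-\xi)$,
where $y=1-x$ if $\zeta=\xi$. Then the conditional expectation of $\pi_n(y)$ given $x$ is
$(-1)^n\frac{(\xi)_n}{(\zeta)_n}\pi_n(x)$.
\end{lm}

\begin{proof}
The ratio $y/(1-x)$ is independent of $x$, and its $n$th moment is $(\xi)_n/(\zeta)_n$. So conditional
expectation sends $y^n$ to $\frac{(\xi)_n}{(\zeta)_n}(1-x)^n$. It is symmetric in $L^2(\nu_{\xi,\zeta})$ and
does not raise degrees. Hence $\pi_n$ is an eigenfunction, and the leading coefficient gives the eigenvalue.
\end{proof}

Each $\eta_j$ has law $\nu:=\nu_{\alpha,\beta}$. From now on $\pi_n$ denotes the monic polynomial for this
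measure, and
\[
H_n:=\int\pi_n^2\dd\nu\ ,\qquad e_n:=\frac{\pi_n}{\sqrt{H_n}}\ ,\qquad\lambda_n:=n(n+A-1)\ ,\qquad
\kappa_n:=(-1)^n\frac{(\alpha)_n}{(\beta)_n}\ .
\]

\begin{defi}\label{ANDEF}
Let $\cA_N$ be the space of {\em sum functions}
\[
p=\sum_{j=1}^N\varphi_j(\eta_j)\ ,\qquad\varphi_j=\sum_{n\ge1}c_{j,n}e_n\ ,
\]
with finitely many non-zero coefficients. Split the vector $c_n=(c_{1,n},\dots,c_{N,n})$ as
$c_n^++c_n^-$, where $c_n^+$ is parallel and $c_n^-$ is orthogonal to $(1,\dots,1)$. Since
$\sum_je_1(\eta_j)=0$ on $\cS_N$, we may and always do take $c_1^+=0$.
\end{defi}

We have $\sum_{i\ne j}c_{i,n}c_{j,n}=(N-1)|c_n^+|^2-|c_n^-|^2$. Here and below, sums over $i\ne j$ run over
ordered pairs. With
\[
m_n^+:=(N-1)\kappa_n\ ,\qquad m_n^-:=-\kappa_n\ ,
\]
Lemma~\ref{CORR} therefore gives
\begin{equation}\label{pnorm}
\|p\|_2^2=\sum_{n,\pm}(1+m_n^\pm)|c_n^\pm|^2\ ,\qquad
\sum_{j=1}^N\|\varphi_j\|_2^2=\sum_{n,\pm}|c_n^\pm|^2\ .
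\end{equation}

The total rate in $\cG_{\gamma,N}$ is
\[
W:=\sum_{k=1}^NS_k^\gamma\ .
\]
It is constant for $\gamma=0$ and $\gamma=1$. For $0<\gamma<1$ we have $W\ge N-1$. Also $N-1$ exceeds the
number $\mu$ in \eqref{mudef}, since $(1+\rho)^{1-\gamma}\le1+(1-\gamma)\rho$ gives
\begin{equation}\label{room}
N-1-\mu\ge\frac{\alpha+1+\gamma b}{\beta+1}\ .
\end{equation}
We now bound the fluctuations of $W$. Define
\begin{equation}\label{deltadef}
\vartheta:=\frac{\gamma(1-\gamma)}{1+\gamma}\ ,\qquad\delta:=\frac{32}{35}\,\frac{\rho\,\vartheta}{\beta+1}\ .
\end{equation}

\begin{lm}\label{VARW}
For all $\alpha\ge1$, $0<\gamma<1$ and $1\le j\le N$,
\[
P_j\big[(W-P_jW)^2\big]\le\delta\,(N-1-\mu)\,S_j\ .
\]
\end{lm}

\begin{proof}
Fix $S=S_j\in(0,1)$. Then $W=S^\gamma+\sum_{i=1}^{N-1}\psi(y_i)$, where $\psi(x)=(1-Sx)^\gamma$ and
$(y_1,\dots,y_{N-1})$ has law $\sigma_{N-1}$. Each $y_i$ has law $\nu_{\alpha,b}$. Expand $\psi$ in the
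orthonormal polynomials of this measure. Since $|\psi^{(n)}(x)|\le S^n|(-\gamma)_n|(1-x)^{\gamma-n}$ for
$n\ge1$, \eqref{rod} and \eqref{norm} show that the square of the $n$th coefficient is at most $S^{2n}v_n$,
where
\[
v_n:=\frac{(-\gamma)_n^2\,(\beta)_{n-1}(\beta+2n-1)}{n!\,(\alpha)_n(b)_n}
\left(\int x^n(1-x)^\gamma\dd\nu_{\alpha,b}\right)^2\ .
\]
Put $\widetilde m_n:=(-1)^n(N-2)(\alpha)_n/(b)_n$. Then $\widetilde m_1=-1$, and
$|\widetilde m_n|\le(\alpha+1)/(b+1)\le1$ for $n\ge2$. By Lemma~\ref{CORR}, the conditional variance of $W$
is at most
\[
S^4\,(N-1)v_2\,\Sigma\ ,\qquad\text{where}\quad\Sigma:=\sum_{n\ge2}(1+\widetilde m_n)\frac{v_n}{v_2}\ .
\]
With $M:=\int x^\gamma\dd\nu_{b,\alpha+2}$, the definition of $v_2$ gives
\[
(N-1)v_2=\gamma^2(1-\gamma)^2M^2\,\frac{(\alpha+1)(\beta+3)}{2(\beta+1)^2\,b(b+1)}\ .
\]
In view of \eqref{room} and \eqref{deltadef}, it suffices to prove that
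\begin{equation}\label{Omega}
\Omega:=\Sigma\,\gamma(1-\gamma)(1+\gamma)\,M^2\,\frac{(\beta+1)(\beta+3)}{2\alpha\,b(b+1)}\,
\frac{\alpha+1}{\alpha+1+\gamma b}\ \le\ \frac{32}{35}\ .
\end{equation}
To bound $\Sigma$ we use, for $n\ge2$,
\begin{equation}\label{vratio}
\frac{v_{n+1}}{v_n}=\frac{(n-\gamma)^2}{n+1}\cdot\frac{\alpha+n}{b+n}\cdot
\frac{\beta+n-1}{(\beta+\gamma+n)^2}\cdot\frac{\beta+2n+1}{\beta+2n-1}
\le\frac{n^2}{(n+N-1)^2}\cdot\frac{2n+N}{2n+N-2}\ .
\end{equation}
For the inequality, first replace $\gamma$ by $0$. Each factor is then non-increasing in $\alpha$, so we may
replace $\alpha$ by $1$. The right side of \eqref{vratio} decreases with $N$.

\smallskip
{\em The case $N\ge4$.} By \eqref{vratio},
\[
\frac{v_n}{v_2}\le48\left(\frac{1}{n^2(n+1)^2}-\frac1{(n+1)^2(n+2)^2}\right)\ ,
\]
and the right side sums to $4/3$ over $n\ge2$. Since $|\widetilde m_n|\le2/3$, we get $\Sigma\le20/9$.
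Next, $b\ge\alpha+1$, and hence
\[
\frac{\alpha+1}{\alpha+1+\gamma b}\le\frac1{1+\gamma}\ ,\qquad\frac{\beta+3}{2\alpha(b+1)}\le1\ ,\qquad
\frac{\beta+1}{b}\le2\ .
\]
By Jensen's inequality, $M^2\le M\le(b/(\beta+1))^\gamma$. Thus $M^2(\beta+1)/b\le2^{1-\gamma}\le2-\gamma$,
and
\[
\Omega\le\frac{20}9\,\gamma(1-\gamma)(2-\gamma)\le\frac{20}{9}\cdot\frac{2}{3\sqrt3}<0.86\ .
\]

{\em The case $N=3$.} Now $b=\alpha$, $\beta=2\alpha$ and $\widetilde m_n=(-1)^n$. By \eqref{vratio},
$v_n/v_2\le\frac{36}5(n^{-2}-(n+1)^{-2})$. Summing over even $n$,
\[
\Sigma\le\frac{72}{5}\left(1-\frac{\pi^2}{12}\right)<2.56\ .
\]
By Jensen's inequality,
$M=\frac{\alpha}{\alpha+\gamma}\int x^\gamma\dd\nu_{\alpha+1,\alpha+1}\le\frac\alpha{\alpha+\gamma}2^{-\gamma}$.
Hence
\[
\Omega\le2.56\,\gamma(1-\gamma)(1+\gamma)4^{-\gamma}\cdot\frac{2\alpha+3}{2(\alpha+1)}\cdot
\frac{2\alpha+1}{(\alpha+\gamma)^2}\cdot\frac{\alpha+1}{\alpha+1+\gamma\alpha}\ .
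\]
The three fractions decrease with $\alpha\ge1$. Setting $\alpha=1$ gives
\[
\Omega\le\frac{9.6\,\gamma}{k(\gamma)}\ ,\qquad k(\gamma):=\frac{4^\gamma(1+\gamma)(1+\gamma/2)}{1-\gamma}\ .
\]
Finally, $k(0)=1$ and
\[
(\log k)'=\log4+\frac2{1-\gamma^2}+\frac1{2+\gamma}\ge\log4+\frac52+2\gamma^2-\frac\gamma4>3.87\ .
\]
So $k(\gamma)\ge e^{3.87\gamma}\ge3.87\,e\,\gamma>10.5\,\gamma$, and $\Omega\le9.6/10.5=32/35$.
\end{proof}

\section{Bounds for $\gamma\ge1$}\label{LINEAR}

In this section $\alpha>0$ is arbitrary. For polynomials $F,G$ on $\R^N$ define
\begin{align*}
\Lambda_{ij}F&:=\eta_i\eta_j(\partial_i-\partial_j)^2F+\alpha(\eta_j-\eta_i)(\partial_i-\partial_j)F\ ,\\
\cC_{ij}(F,G)&:=\eta_i\eta_j\,(\partial_iF-\partial_jF)(\partial_iG-\partial_jG)\ .
\end{align*}
For $B\subset\{1,\dots,N\}$ with at least two elements, let $\Lambda_B$ and $\cC_B$ be the sums of these
over the pairs $i<j$ in $B$. Write $\cC_B(F)$ for $\cC_B(F,F)$. Put
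\[
s_B:=\sum_{i\in B}\eta_i\ ,\qquad D_B:=\sum_{i\in B}\eta_i\partial_i\ ,
\]
and let $\E_B$ be the conditional expectation given $\{\eta_l:l\notin B\}$. We omit the subscript when
$B=\{1,\dots,N\}$, so that $\Lambda$ is the Wright--Fisher operator. We write $\hat k$ for the complement of
$\{k\}$, so that $s_{\hat k}=S_k$ and $\E_{\hat k}=P_k$.

In the variable $x=\eta_i/(\eta_i+\eta_j)$, $\Lambda_{ij}$ is the operator \eqref{jac} with
$\xi=\zeta=\alpha$. Therefore, whenever $B\subset C$,
\begin{equation}\label{ibp}
\E_C[F\,\Lambda_BG]=-\E_C[\cC_B(F,G)]\ ,\qquad\text{and in particular}\quad\E_C[\Lambda_BG]=0\ .
\end{equation}
Expanding the definition of $\cC_C$ gives
\[
\cC_C(F,G)=s_C\sum_{i\in C}\eta_i\,\partial_iF\,\partial_iG-D_CF\,D_CG\ .
\]
For $B\subset C$, $\Lambda_B$ preserves the degree of homogeneity in the variables indexed by $C$, and so it
commutes with $D_C$. Take $F=U$ and $G=\Lambda_BU$ in the last formula, and apply \eqref{ibp} to its first
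and last terms. The result is that for every polynomial $U$ and $B\subset C$,
\begin{equation}\label{boch}
\E_C[\Lambda_CU\,\Lambda_BU]=-s_C\,\E_C\Big[\sum_{i\in C}\eta_i\,\partial_iU\,\partial_i\Lambda_BU\Big]
-\E_C[\cC_B(D_CU)]\ .
\end{equation}

\begin{lm}\label{KEY}
For every polynomial $U$ and every $B$,
\[
R_B:=\E[\Lambda U\,\Lambda_BU]-\E\big[s_B^{-1}(\Lambda_BU)^2\big]\ge0\ .
\]
If $U=\sum_ju_j(\eta_j)$, then $R_B=\E[(s_B^{-1}-1)\,\cC_B(DU)]$.
\end{lm}

\begin{proof}
All integrands below are bounded on $\cS_N$, because $\Lambda_BU=O(s_B)$ and $\cC_B(F)=O(s_B^2)$. Put
$T:=-\sum_{i\in B}\E[\eta_i\,\partial_iU\,\partial_i\Lambda_BU]$. Take $C=B$ in \eqref{boch}, divide by $s_B$
and integrate:
\[
\E\big[s_B^{-1}(\Lambda_BU)^2\big]=T-\E\big[s_B^{-1}\cC_B(D_BU)\big]\ .
\]
Next take $C=\{1,\dots,N\}$. For $l\notin B$, $\partial_l$ commutes with $\Lambda_B$, so by \eqref{ibp},
\[
\E[\Lambda U\,\Lambda_BU]=T+\sum_{l\notin B}\E[\eta_l\,\cC_B(\partial_lU)]-\E[\cC_B(DU)]\ .
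\]
Subtracting,
\begin{equation}\label{RB}
R_B=\E\Big[s_B^{-1}\cC_B(D_BU)+\sum_{l\notin B}\eta_l\,\cC_B(\partial_lU)-\cC_B(DU)\Big]\ .
\end{equation}
Now $DU=s_B\cdot(s_B^{-1}D_BU)+\sum_{l\notin B}\eta_l\,\partial_lU$. The weights $s_B$ and $\eta_l$,
$l\notin B$, sum to one, and they are annihilated by $\partial_i-\partial_j$ for $i,j\in B$. Since $\cC_B$ is
a non-negative quadratic form in these derivatives, the integrand in \eqref{RB} is non-negative by
convexity.

If $U=\sum_ju_j(\eta_j)$, then $\cC_B(\partial_lU)=0$ for $l\notin B$, and $\cC_B(D_BU)=\cC_B(DU)$.
\end{proof}

\begin{thm}\label{COVER}
Let $\mathcal B$ be a family of subsets of $\{1,\dots,N\}$ such that each pair is contained in exactly $r$ of
its members. Then for all $f\in L^2(\sigma_N)$,
\[
r\Var f\le\sum_{B\in\mathcal B}\E\big[s_B(f-\E_Bf)^2\big]\ .
\]
In particular, $g_{1,N}\ge1$ and $\Gamma_{1,N}\ge N-2$.
\end{thm}

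\begin{proof}
By density we may suppose that $f$ is a polynomial with $\E f=0$. The operator $\Lambda$ differentiates only
along $\cS_N$ and does not raise degrees. By \eqref{ibp} it is symmetric on the restrictions to $\cS_N$ of
the polynomials of degree at most $\deg f$, and its kernel there consists of the constants. Hence
$f=\Lambda U$ on $\cS_N$ for some polynomial $U$.

Since $\sum_{B\in\mathcal B}\Lambda_B=r\Lambda$, Lemma~\ref{KEY} gives
$\sum_B\E[s_B^{-1}(\Lambda_BU)^2]\le r\|f\|_2^2$. Using $\E_B[\Lambda_BU]=0$ and the Cauchy--Schwarz
inequality,
\[
r\|f\|_2^2=\sum_B\E[(f-\E_Bf)\Lambda_BU]\le
\Big(\sum_B\E\big[s_B(f-\E_Bf)^2\big]\Big)^{1/2}\big(r\|f\|_2^2\big)^{1/2}\ .
\]
The two special cases are the family of all pairs, with $r=1$, and the family of the sets $\hat k$, with
$r=N-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{STEP1}]
Let $\E f=0$. Since $\sum_kS_k=N-1$, the bound $\Gamma_{1,N}\ge N-2$ says that
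\[
\sum_k\E[S_k(P_kf)^2]\le\|f\|_2^2\ .
\]
Let $\ell$ be the affine function tangent to $S\mapsto S^\gamma$ at $y=\frac{N-2}{N-1}$. Then
$\ell(0)\le0<\ell(1)$, and on $[0,1]$ we have both $\ell(S)\le S^\gamma$ and $\ell(S)\le\ell(1)S$. Also
$\sum_k\ell(S_k)=(N-1)\ell(1)+\ell(0)$. Hence
\[
\cG_{\gamma,N}(f,f)\ge\sum_k\E\big[\ell(S_k)(f^2-(P_kf)^2)\big]
\ge\big((N-2)\ell(1)+\ell(0)\big)\|f\|_2^2\ .
\]
The constant on the right is $(N-1)\ell(y)=(N-2)y^{\gamma-1}$.
\end{proof}

\section{The trial function decomposition}\label{DECOMP}

In this section and the next, $\alpha\ge1$ and $0<\gamma<1$. This suffices for Theorem~\ref{STEP2}, because
$\cG_{\gamma,N}(f,f)$ is continuous in $\gamma\in[0,1]$ for each $f$. Let
\[
\cN_N:=\{h\in L^2(\sigma_N)\ :\ P_kh=0\text{ for all }k\}\ .
\]
The elements of $\cN_N$ are orthogonal to every square integrable function of one coordinate. The
decomposition in \cite{CCL14,CPT} is the orthogonal one, $f=p+h$. We use instead $f=p+Wh$.

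\begin{lm}\label{DENSE}
The functions $p+Wh$ with $p\in\cA_N$ and $h\in\cN_N$ form a dense subspace of
$\{f\in L^2(\sigma_N):\E f=0\}$.
\end{lm}

\begin{proof}
Since $W$ is a sum of functions of one coordinate, $\E[Wh]=0$. Suppose that $\E f=0$ and that $f$ is
orthogonal to all the functions $p+Wh$. Orthogonality to $\cA_N$ gives $f\in\cN_N$. Taking $h=f$ then gives
$\E[Wf^2]=0$, so $f=0$.
\end{proof}

\begin{defi}
For $p\in\cA_N$, written as in Definition~\ref{ANDEF}, put
\[
u_j:=-\sum_{n\ge1}\frac{c_{j,n}}{\lambda_n}e_n\ ,\qquad U:=\sum_{j=1}^Nu_j(\eta_j)\ ,\qquad
I_k:=\Lambda_{\hat k}U\ ,
\]
and for $0\le t\le1$,
\[
J_t:=\frac1{N-2}\sum_{k=1}^N\E\big[S_k^{-t}I_k^2\big]\ .
\]
\end{defi}

On $\cS_N$, $\Lambda$ acts on functions of one coordinate as the operator \eqref{jac} with
$(\xi,\zeta)=(\alpha,\beta)$. Hence $\Lambda[u_j(\eta_j)]=\varphi_j(\eta_j)$ and $\Lambda U=p$. It follows
that
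\begin{equation}\label{Iprop}
P_kI_k=0\qquad\text{and}\qquad\sum_{k=1}^NI_k=(N-2)p\ .
\end{equation}
The next lemma is proved in Section~\ref{SUMS}.

\begin{lm}\label{SUMBND}
For all $p\in\cA_N$, with $\delta$ as in \eqref{deltadef},
\[
(1+\rho)^{1-\gamma}J_\gamma\le\|p\|_2^2-\delta\sum_{j=1}^N\|\varphi_j\|_2^2\ .
\]
\end{lm}

The negative term on the right pays for the interaction between $p$ and $h$.

\begin{proof}[Proof of Theorem~\ref{STEP2}]
By Lemma~\ref{DENSE} it suffices to consider $f=p+Wh$. Define
\[
X_k:=\frac{I_k}{N-2}+S_k^\gamma h\ .
\]
By \eqref{Iprop}, $P_kX_k=0$ and $\sum_kX_k=f$. Thus $\|f\|_2^2=\sum_k\E[(f-P_kf)X_k]$, and by the
Cauchy--Schwarz inequality,
\[
\|f\|_2^4\le K\,\cG_{\gamma,N}(f,f)\ ,\qquad
K:=\sum_k\E\big[S_k^{-\gamma}X_k^2\big]=\frac{J_\gamma}{N-2}+\E[Wh^2]\ .
\]
The cross term in $K$ is $2\E[ph]$, which vanishes. It remains to show that $\mu K\le\|f\|_2^2$.

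Put $Z_j:=\varphi_j(\eta_j)(W-P_jW)$ and $Z:=\sum_jZ_j$. Then $Wp-Z$ is a sum of functions of one
coordinate, so $\E[Wph]=\E[Zh]$. By Lemma~\ref{SUMBND} and $W\ge N-1>\mu$,
\begin{align*}
\|f\|_2^2-\mu K&=\|p\|_2^2-(1+\rho)^{1-\gamma}J_\gamma+2\E[Zh]+\E[W(W-\mu)h^2]\\
&\ge\delta\sum_j\|\varphi_j\|_2^2-\frac{\|Z\|_2^2}{(N-1)(N-1-\mu)}\ .
\end{align*}
Since $\sum_jS_j=N-1$, we have $Z^2\le(N-1)\sum_jZ_j^2/S_j$. By Lemma~\ref{VARW},
$\E[Z_j^2/S_j]\le\delta(N-1-\mu)\|\varphi_j\|_2^2$. So the right side above is non-negative.
\end{proof}

\section{The bound for sum functions}\label{SUMS}

By the arithmetic-geometric mean inequality,
$(1+\rho)^{1-\gamma}S^{-\gamma}\le(1-\gamma)(1+\rho)+\gamma S^{-1}$. Therefore
\begin{equation}\label{split}
\|p\|_2^2-(1+\rho)^{1-\gamma}J_\gamma\ \ge\
(1-\gamma)\big(\|p\|_2^2-(1+\rho)J_0\big)+\gamma\big(\|p\|_2^2-J_1\big)\ .
\end{equation}
We express the two terms on the right through the coefficients $c_n^\pm$. The first is diagonal, and the
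second is bounded below by a form that couples neighboring degrees. Each of these forms is degenerate, but
together they give Lemma~\ref{SUMBND}.

Define polynomials in one variable by
\[
\tau_j:=xu_j'\ ,\qquad\omega_j:=xu_j''+\alpha u_j'\ ,\qquad\text{so that}\quad
\varphi_j=(1-x)\omega_j-\beta\tau_j\ .
\]
As functions of the energies, $u_j$, $\varphi_j$, $\tau_j$, $\omega_j$ and their derivatives are always
evaluated at $\eta_j$. Put $z_{ij}:=1-\eta_i-\eta_j$. Given $\eta_i$, the ratio $\eta_j/S_i$ has law
$\nu_{\alpha,b}$, and hence
\begin{equation}\label{moments}
P_i[\alpha z_{ij}]=\frac{b\,S_i}{N-1}\ ,\qquad P_i[\eta_jz_{ij}]=\frac{b\,S_i^2}{(N-1)(\beta+1)}\ .
\end{equation}

\begin{lm}\label{J0}
Let $t_n:=(A+1)/\lambda_n$ and $r_n^\pm:=t_n+(1-t_n)\big(\alpha-(\beta+1)m_n^\pm\big)$. Then
\[
\|p\|_2^2-(1+\rho)J_0=\frac{\rho}{\beta+1}\sum_{n,\pm}r_n^\pm|c_n^\pm|^2\ .
\]
\end{lm}

\begin{proof}
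We have $\Lambda_BU=\sum_{i\ne j\in B}(\eta_j\omega_i-\alpha\tau_i)$. So \eqref{boch} with $C=B$ gives
\[
\E[(\Lambda_BU)^2]=\sum_{i\ne j\in B}\E[s_BT_{ij}]-\E[\cC_B(DU)]\ ,\qquad
T_{ij}:=-\tau_i(\eta_j\omega_i'-\alpha\tau_i')-\tau_i\omega_j\ .
\]
Multiply the identity for $B=\{1,\dots,N\}$ by $N-2$, and subtract the identities for $B=\hat k$,
$1\le k\le N$. The terms containing $\cC$ cancel, and
\begin{equation}\label{J0a}
(N-2)\big(\|p\|_2^2-J_0\big)=\sum_{i\ne j}\E[z_{ij}T_{ij}]\ .
\end{equation}
Observe that $(1-x)\omega_i'-(\beta+1)\tau_i'=\varphi_i'+(\alpha-1)u_i'$. By \eqref{moments}, the first part
of $T_{ij}$ contributes to \eqref{J0a} the amount
\[
-\frac b{\beta+1}\sum_i\int x(1-x)u_i'\big(\varphi_i'+(\alpha-1)u_i'\big)\dd\nu
=\frac{b}{\beta+1}\sum_{n,\pm}\left(1-\frac{\alpha-1}{\lambda_n}\right)|c_n^\pm|^2\ .
\]
For the second part, $z_{ij}\omega_j-b\tau_j=\Lambda_{\hat\imath}u_j$ is annihilated by $P_i$. Also
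$\tau_i\tau_j=-\cC(u_i,u_j)$, so that $\E[\tau_i\tau_j]=\E[u_i\varphi_j]$ by \eqref{ibp}. By
Lemma~\ref{CORR}, the contribution of the second part is
\[
-b\sum_{i\ne j}\E[u_i\varphi_j]=b\sum_{n,\pm}\frac{m_n^\pm}{\lambda_n}|c_n^\pm|^2\ .
\]
Altogether,
\[
\|p\|_2^2-J_0=\rho\sum_{n,\pm}\left(1+\frac{1-\alpha+(\beta+1)m_n^\pm}{\lambda_n}\right)|c_n^\pm|^2\ .
\]
Multiply by $1+\rho=(A+1)/(\beta+1)$, and subtract $\rho\|p\|_2^2$ using \eqref{pnorm}.
\end{proof}

\begin{lm}\label{J1}
For $n\ge1$ let
\[
a_n:=\frac{n(\beta+1)(\beta+n)(A+n)}{(A+n-1)(A+2n-1)(A+2n)}\ ,\qquad
q_n:=\frac{(\alpha+n)(A+n-1)(A+2n-1)}{(n+1)(\beta+n)(A+2n+1)}\ ,
\]
\[
\ell_n:=(-1)^n\frac{(\alpha+1)_{n-1}}{(\beta+2)_{n-1}}\ ,\qquad a_n^+:=(1+\ell_n)a_n\ ,\qquad
a_n^-:=\left(1-\frac{\ell_n}{N-1}\right)a_n\ .
\]
Then $a_n^\pm\ge0$, and
\[
\|p\|_2^2-J_1\ge\frac\rho{\beta+1}\sum_{n,\pm}a_n^\pm\,\big|c_n^\pm+\sqrt{q_n}\,c_{n+1}^\pm\big|^2\ .
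\]
\end{lm}

\begin{proof}
Since $|\ell_n|\le1$, $a_n^\pm\ge0$. Sum the identity of Lemma~\ref{KEY} over $B=\hat k$, and use
$S_k^{-1}-1\ge\eta_k$ and $DU=\sum_j\tau_j$. This gives
\begin{equation}\label{J1a}
(N-2)\big(\|p\|_2^2-J_1\big)\ge\sum_{i<j}\E\big[\eta_i\eta_jz_{ij}(\tau_i'-\tau_j')^2\big]\ .
\end{equation}
Under the weight $\eta_i\eta_jz_{ij}$, the law of $(\eta_i,\eta_j,z_{ij})$ is a multiple of the Dirichlet
distribution with parameters $(\alpha+1,\alpha+1,b+1)$. By \eqref{moments}, its first marginal is
$\frac{(N-2)\rho}{N-1}\widetilde\nu$, where ${\rm d}\widetilde\nu:=x(1-x)^2\dd\nu$. Let $d_{j,n}$ be the
coefficient of $\tau_j'$ along the orthonormal polynomial of degree $n-1$ in $L^2(\widetilde\nu)$. Split
$d_n=(d_{1,n},\dots,d_{N,n})$ as in Definition~\ref{ANDEF}. By Lemma~\ref{CORR} with
$(\xi,\zeta)=(\alpha+1,\beta+2)$, the correlation in degree $n-1$ is $-\ell_n$. So \eqref{J1a} becomes
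\begin{equation}\label{J1b}
\|p\|_2^2-J_1\ge\rho\sum_{n\ge1}\left[(1+\ell_n)|d_n^+|^2+\left(1-\frac{\ell_n}{N-1}\right)|d_n^-|^2\right]\ .
\end{equation}

It remains to compute $d_n$. Let $\widetilde\pi_m$ be the monic orthogonal polynomials for $\widetilde\nu$,
and $\widetilde H_m:=\int\widetilde\pi_m^2\dd\widetilde\nu$. Integrating by parts,
\[
\int(x\pi_n')'\,\widetilde\pi_m\dd\widetilde\nu=-\int x(1-x)\pi_n'\Psi'\dd\nu=-\lambda_n\int\pi_n\Psi\dd\nu\ ,
\]
where $\Psi'=x(1-x)\widetilde\pi_m'+(\alpha-(A+1)x)\widetilde\pi_m$. The polynomial $\Psi$ has degree $m+2$
and leading coefficient $-(m+A+1)/(m+2)$. Hence the integral vanishes for $m<n-2$, and equals
$(n+A-1)^2H_n$ for $m=n-2$. Therefore
\[
(x\pi_n')'=n^2\,\widetilde\pi_{n-1}+(n+A-1)^2\frac{H_n}{\widetilde H_{n-2}}\,\widetilde\pi_{n-2}\ ,
\]
with the second term absent for $n=1$. It follows that
\[
d_n=-\frac{n}{n+A-1}\left(\frac{\widetilde H_{n-1}}{H_n}\right)^{1/2}c_n
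-\frac{n+A}{n+1}\left(\frac{H_{n+1}}{\widetilde H_{n-1}}\right)^{1/2}c_{n+1}\ .
\]
Since $\widetilde\nu=\frac{\alpha\beta(\beta+1)}{(A)_3}\,\nu_{\alpha+1,\beta+2}$, formula \eqref{norm} yields
\[
\frac{\widetilde H_{n-1}}{H_n}=\frac{(\beta+n)(A+n-1)(A+n)}{n(A+2n-1)(A+2n)}\ ,\qquad
\frac{H_{n+1}}{\widetilde H_{n-1}}=\frac{n(n+1)(\alpha+n)}{(A+n)(A+2n)(A+2n+1)}\ .
\]
Thus $d_n=-\sqrt{a_n/(\beta+1)}\,(c_n+\sqrt{q_n}\,c_{n+1})$. Insert this in \eqref{J1b}.
\end{proof}

Call $(n,+)$ {\em slow} if $n$ is even, and $(n,-)$ {\em slow} if $n$ is odd. These are the indices with
$m_n^\pm>0$, for which $r_n^\pm$ may be small. We pair each slow index with its successor.

\begin{lm}\label{COEF}
Let $(n,\pm)$ be slow. Then
\begin{equation}\label{coef}
r_n^\pm\ge0\ ,\qquad a_n^\pm+2r_n^\pm\ge\frac{32}{35}\ ,\qquad r_{n+1}^\pm\ge1\ .
\end{equation}
Moreover, $r_1^-\ge1$, and $r_{n+1}^\pm\ge q_n$ if $n\ge2$.
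\end{lm}

\begin{proof}
We use that $A\ge3$, $\beta\ge2\alpha\ge2$ and $A\le3\beta/2$. For $n\ge2$,
\begin{equation}\label{tn}
\frac4{n(n+2)}\le t_n\le\frac1n\ .
\end{equation}

{\em The successor.} Since $m_{n+1}^\pm<0$, we have $r_{n+1}^\pm\ge t_{n+1}+(1-t_{n+1})\alpha\ge1$. For
$n\ge2$, \eqref{tn} improves this to $r_{n+1}^\pm\ge(2\alpha+1)/3$, while
\[
q_n\le\frac{\alpha+n}{n+1}\left(1+\frac{\alpha-1}{\beta+n}\right)
\le\frac{\alpha+2}3\cdot\frac{3\alpha+1}{2\alpha+2}\le\frac{2\alpha+1}3\ .
\]

{\em The slow indices with $n\le2$.} Direct substitution gives $r_1^-=1+1/\beta$, $r_2^+=0$ and
\[
a_2^+=\frac{2(A+2)(\beta+1)}{(A+1)(A+4)}\ge\frac{2(A+2)(2A+3)}{3(A+1)(A+4)}\ge1\ .
\]

{\em The slow indices with $n\ge3$.} Here $2(\beta+n)\ge A+2n-1$ and $n(\beta+1)\ge A+2n$, so that
$a_n^\pm\ge a_n\ge1/2$. Since $\frac12+\frac37>\frac{32}{35}$, it is enough to have $r_n^\pm\ge3/14$. Now
\begin{equation}\label{mbound}
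(\beta+1)(N-1)|\kappa_n|=(\alpha+1)\prod_{i=2}^{n-1}\frac{\alpha+i}{\beta+i}
\le2\alpha\prod_{i=2}^{n-1}\frac{1+i}{N-1+i}\le\frac{6\alpha}{n+1}\ .
\end{equation}
From \eqref{tn} and \eqref{mbound} we obtain the following lower bounds:
\[
\begin{array}{l|c|c}
\text{index}&\alpha-(\beta+1)m_n^\pm&r_n^\pm\\ \hline
(n,-),\ n\ge3&1/4&1/4\\
(n,+),\ n\ge8&1/3&1/3\\
(6,+)&1/7&3/14\\
(4,+),\ N\ge4&1/5&1/3
\end{array}
\]
The only case left is $(4,+)$ with $N=3$. Then
\[
\alpha-(\beta+1)m_4^+=\frac{3\alpha^2+\alpha-6}{4\alpha+6}\ge-\frac15\ ,
\]
and $t_4\ge1/6$ gives $r_4^+\ge0$. Furthermore $1+\ell_4=\frac{3(3\alpha+5)}{4(2\alpha+3)}$, so
\[
a_4^+=\frac{3\alpha+4}{3\alpha+7}\cdot\frac{3\alpha+5}{3\alpha+8}\cdot
\left(2-\frac2{(\alpha+1)(2\alpha+3)}\right)\ .
\]
Each factor increases with $\alpha$. Hence
$a_4^+\ge\frac7{10}\cdot\frac8{11}\cdot\frac95=\frac{252}{275}>\frac{32}{35}$.
\end{proof}

We can now complete the proof of Theorem~\ref{STEP2}.

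\begin{proof}[Proof of Lemma~\ref{SUMBND}]
Every index other than $(1,+)$ is either slow or the successor of a slow index, and $c_1^+=0$. Fix a slow
index, and drop the sign from the notation. By \eqref{pnorm}, \eqref{split} and Lemmas~\ref{J0} and
\ref{J1}, it suffices to show that
\begin{equation}\label{block}
Y:=\gamma a\,|c_n+\sqrt{q_n}\,c_{n+1}|^2+(1-\gamma)\big(r_n|c_n|^2+r_{n+1}|c_{n+1}|^2\big)
\ge\frac{32}{35}\,\vartheta\,\big(|c_n|^2+|c_{n+1}|^2\big)\ ,
\end{equation}
where $a=a_n^\pm$. Note that $\frac1\vartheta=\frac1\gamma+\frac2{1-\gamma}$, and in particular
$\vartheta\le(1-\gamma)/2$. For $n=1$, \eqref{block} follows from $r_1,r_2\ge1$.

For $n\ge2$ define
\begin{align*}
Y_1&:=\gamma\,|c_n+\sqrt{q_n}\,c_{n+1}|^2+(1-\gamma)r_{n+1}|c_{n+1}|^2\ ,\\
Y_2&:=\tfrac12(1-\gamma)|c_n|^2+(1-\gamma)r_{n+1}|c_{n+1}|^2\ .
\end{align*}
Since $r_{n+1}\ge q_n$, the Cauchy--Schwarz inequality gives
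$|c_n|^2\le(\frac1\gamma+\frac1{1-\gamma})Y_1$. Since $r_{n+1}\ge1$, we also have
$|c_{n+1}|^2\le\frac1{1-\gamma}Y_1$. Hence $Y_1\ge\vartheta(|c_n|^2+|c_{n+1}|^2)$, and the same bound clearly
holds for $Y_2$. By \eqref{coef} we can write $\frac{32}{35}=\theta_1+\theta_2$ with $0\le\theta_1\le a$ and
$0\le\theta_2\le2r_n$. Then $Y\ge\theta_1Y_1+\theta_2Y_2$, which proves \eqref{block}.
\end{proof}

\section{Upper bounds and a broader class of models}\label{UPPER}

\begin{proof}[Proof of Lemma~\ref{UB}]
Let $f$ be the indicator function of $\{\eta_1<\epsilon\}$. Only the pairs containing $1$ contribute to
\eqref{Fdef}, so
\[
\cF_{\gamma,N}(f,f)\le\sum_{j\ge2}\E[(\eta_1+\eta_j)^\gamma f^2]\ .
\]
Divide by $\Var f=(1-o(1))\E[f^2]$ and let $\epsilon\to0$. This gives \eqref{ub1}.

Next let $f=\sum_j\eta_j^2$. We have $\E_{ij}[\eta_i^2+\eta_j^2]=\frac{\alpha+1}{2\alpha+1}(\eta_i+\eta_j)^2$
and $\sum_{i<j}(\eta_i+\eta_j)^2=(N-2)f+1$. Hence
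\[
\sum_{i<j}(f-\E_{ij}f)=\frac{N\alpha+1}{2\alpha+1}(f-\E f)\ .
\]
With $s=\eta_1+\eta_2$, the function $f-\E_{12}f$ is $s^2$ times a function of $\eta_1/s$, and $\eta_1/s$ is
independent of $s$. So for $\gamma\le1$, Jensen's inequality gives
\[
\frac{\cF_{\gamma,N}(f,f)}{\cF_{0,N}(f,f)}=\frac{\E[s^{4+\gamma}]}{\E[s^4]}
\le\left(\frac{\E[s^5]}{\E[s^4]}\right)^\gamma=\left(\frac{2\alpha+4}{N\alpha+4}\right)^\gamma\ .
\]
This proves \eqref{ub2}.
\end{proof}

\begin{remark}\label{half}
For $\alpha=1$ and $\gamma=1/2$, a better trial function is $f=\sum_j\sqrt{\eta_j}$. Here
$\E[f^2]=1+(N-1)\frac\pi4$, and by Stirling's formula $(\E f)^2=\frac\pi4(N+\frac14+o(1))$. Thus
$\Var f\to1-\frac{5\pi}{16}$. For $x$ uniform on $[0,1]$, the variance of $\sqrt x+\sqrt{1-x}$ is
$\frac\pi4-\frac79$. So with $s=\eta_1+\eta_2$,
\[
\cF_{1/2,N}(f,f)=\binom N2\left(\frac\pi4-\frac79\right)\E[s^{3/2}]\ ,\qquad
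N^{3/2}\,\E[s^{3/2}]\to\frac{15\sqrt\pi}8\ .
\]
By Lemma~\ref{scale} and \eqref{Cgamma},
\[
1.154<\frac2{\sqrt3}\le C(1/2)\le\frac{15\sqrt\pi}{8}\cdot\frac{\pi/4-7/9}{1-5\pi/16}<1.388\ .
\]
\end{remark}

Finally, the results for $\gamma\ge1$ do not require the particles to be identical.

\begin{thm}
Let $\alpha_1,\dots,\alpha_N>0$, and replace $\sigma_{N,E}$ by the measure with density proportional to
$\prod_j\eta_j^{\alpha_j-1}$. Then \eqref{main1}, \eqref{main3} and Theorem~\ref{COVER} remain true.
\end{thm}

\begin{proof}
In the definition of $\Lambda_{ij}$, replace $\alpha(\eta_j-\eta_i)$ by $\alpha_i\eta_j-\alpha_j\eta_i$. Then
\eqref{ibp} still holds, and $\Lambda_B$ still commutes with $D_C$ for $B\subset C$ and with $\partial_l$ for
$l\notin B$. Section~\ref{LINEAR} uses nothing else about the parameters. Lemma~\ref{IND} holds with
$g_{\gamma,N-1}$ replaced by its infimum over all parameters. This gives the lower bounds. For $\gamma=1$,
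the indicator function of $\{\eta_1<\epsilon\}$ again shows that $g_{1,N}\le1$, because
$\sum_{j\ge2}(\eta_1+\eta_j)=1+(N-2)\eta_1$.
\end{proof}

\end{document}
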